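# Exact scaling laws for Fermi acceleration and its damping in an oscillating Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a triangular Lorentz gas whose scatterers oscillate together. Oliveira, Vollmer and Leonel found numerically that the average velocity grows as $n^{1/2}$ with the number of collisions, and saturates at $(1-\delta)^{-1/2}$ for a restitution coefficient $\delta$. We derive the high-speed behaviour rigorously from the deterministic dynamics. For particles that have not yet become slow, one explicit scaling function describes both the conservative and the dissipative case. Its exponents are $1/4$ and $-1/4$. For the whole conservative ensemble, the average velocity diverges but is at most $n^{1/4+o(1)}$, and almost every orbit returns to low speed infinitely often.

**Keywords:** Billiard, Lorentz gas, Fermi acceleration, inelastic collisions, scaling.

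## 1. Introduction

Fermi [1] proposed that collisions with heavy moving obstacles can give a particle unlimited energy. In one dimension the outcome depends on the model: invariant curves bound the energy in the smooth Fermi–Ulam model, but not always in the bouncer [2]. For two-dimensional billiards, Loskutov, Ryabov and Akinshin (LRA) conjectured that chaos in the static table suffices for acceleration [3]. Gelfreich and Turaev constructed accelerating orbits [4], but such constructions do not determine ensemble averages.

Oliveira, Vollmer and Leonel [5] simulated a Lorentz gas in which all the centres follow the same harmonic motion. They reported a plateau $V\propto V_0$, a crossover at $n\propto V_0^2$ and growth $V\propto n^{1/2}$. With damping they reported saturation at $V\propto(1-\delta)^{-1/2}$ after $n\propto(1-\delta)^{-1}$ collisions. The same exponents follow for other billiards if successive impacts are assumed uncorrelated [6].

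Slower growth has also been predicted. Karlis et al. [7] reported $n^{1/4}$ for a Lorentz gas with a fixed axis of oscillation. Krapivsky and Redner [8] gave a random-walk argument for the corresponding law in a constant or alternating field. Batistić [9] predicted $n^{1/6}$ for a translated *bounded* table. Martin and Piasecki [10] found a velocity distribution of the form $\exp(-cv^4)$ from an inelastic Boltzmann equation. The closest theorem is that of Chernov and Dolgopyat [11], who proved a limit law and recurrence for elastic collisions in a *constant* field. There the energy is a function of position. Oscillation and damping each destroy that conservation law.

In this paper we treat both effects, for a class of tables that includes the lattice and the motion used in [5]. Theorem 1 gives the scaling function and the velocity distribution of the particles that have remained fast. Theorem 2 proves the LRA conjecture for this model, in the sense that the average velocity diverges, and excludes the exponent $1/2$. Theorem 3 excludes the reported dissipative scaling as an asymptotic law.

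We use standard pairs in the manner of Chernov and Dolgopyat [11,12], the variation estimates of Lasota–Yorke and Keller [13], a matching of nearby curves as in Demers and Zhang [14], and perturbed test functions [15]. Related diffusion limits for smooth fast–slow systems are in [16]. The only deep result on billiards that we import is Sinai's mixing theorem.

Section 2 describes the static mapping. Section 3 treats the time-dependent model and proves the scaling laws. Conclusions are in Section 4.

## 2. A static Lorentz gas and the mapping

Discs of radius 1 are centred on a triangular lattice of spacing $l\in(2,4/\sqrt3]$. The gap between them is $\tau=l-2$. The table of [5] has $l=4/\sqrt3$.

Write $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp(\theta)=e(\theta+\pi/2)$. After a collision, let $\theta$ be the direction of motion and $\varphi\in[-\pi/2,\pi/2]$ its angle with the normal. The impact point is then $e(\theta-\varphi)$. If the next disc has centre $c$, the mapping $F_0$ and the flight length $s$ are given by

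$$\sin\varphi_+=\sin\varphi+c\cdot e^\perp(\theta),\qquad \theta_+=\theta-\pi+2\varphi_+,\qquad s=c\cdot e(\theta)-\cos\varphi-\cos\varphi_+\ge\tau .$$

It preserves $dm_0=\cos\varphi\,d\theta\,d\varphi/4\pi$. Sinai's theorem [17] states that the collision map of a billiard on a torus with disjoint discs is mixing for its invariant smooth measure.

Consider a curve $\varphi(\theta)$ of slope $u\in[0,1]$. Put $r=(1-u)\cos\varphi$ and $Q=2s+2r+\cos\varphi_+$. Differentiation gives the inverse branch $\theta=h(\theta_+)$ and the new slope:

$$h'=-\frac{\cos\varphi_+}{Q},\qquad u_+=\frac12\Big(1+\frac{\cos\varphi_+}{Q}\Big).\tag{1}$$

If the curve is varied by $\dot\varphi$ and its slope by $\dot u$, then at fixed $\theta_+$

$$\dot\varphi_+=-\frac{\cos\varphi}{Q}\,\dot\varphi,\qquad \dot u_+=\frac{\cos\varphi\cos\varphi_+}{Q^2}\,\dot u+O(|\dot\varphi|).\tag{2}$$

The last constant depends on a bound for $\varphi''$. These expressions are regular even at grazing collisions. With $\varpi(\varphi)=\cos\varphi+\tau$ and $\lambda_0=(1+\tau)/(1+2\tau)<1$,

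$$\frac{\cos\varphi_+}{Q}\le\lambda_0,\qquad \varpi(\varphi_+)\frac{\cos\varphi}{Q}\le\lambda_0\,\varpi(\varphi).\tag{3}$$

Let $D_j$ be the vector from the $j$th impact point to the next. The static variance per collision is

$$\sigma_0^2=\frac12\sum_{j\in\mathbb Z}m_0(D_0\cdot D_j).\tag{4}$$

We show below that this series converges and that $\sigma_0>0$.

## 3. A time-dependent Lorentz gas

All the centres are now displaced by a smooth, nonconstant, $2\pi$-periodic vector $f(t)$. If $l=4/\sqrt3$, we assume that $f(t)=\mathbf A(1+\cos t)$, with $\mathbf A$ not parallel to a nearest-neighbour direction. This holds in [5], where $\mathbf A=10^{-4}(1,3)$.

In the frame of the lattice, the velocity $w$ obeys $\dot w=a(t):=-f''(t)$ between collisions. A collision multiplies its tangential component by $\gamma$ and its normal component by $-\delta$, with $0<\gamma,\delta\le1$. This is the reflection law stated in [5]. We use it for the direction as well as the speed, whereas the mapping in [5] updates the direction by the static rule.

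Let $v=|w|$, and let $V_n$ be its value after the $n$th collision. It differs from the laboratory speed by at most $\max|f'|$. Put

$$\Delta=\frac{2(1-\delta)+(1-\gamma)}3,\qquad \sigma^2=\frac{\sigma_0^2}{2\pi}\int_0^{2\pi}|a(t)|^2dt .$$

The collision map $F$ acts on $(\theta,\varphi,t,v)$, with $t$ taken modulo $2\pi$. It is injective and defined almost everywhere. For elastic collisions it preserves the flux of Liouville measure,

$$dm=v^2\,dm_0\,dv\,dt .$$

In general it multiplies $m$ by $\gamma\delta^2$. The laboratory velocity is constant in flight, so $V_{n+1}\le V_n+2\max|f'|$.

**Lemma 1.** *Flight lengths are bounded by a constant $T$, both in the static gas and in the driven gas at sufficiently large speed.*

*Proof.* Otherwise, long free arcs converge, modulo the lattice, to a line avoiding all the open discs. Such a line exists only if $l=4/\sqrt3$. It then has a nearest-neighbour direction and touches two adjacent rows of discs alternately.

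The transverse coordinate of a nearby free arc has alternating signs at five consecutive points of contact. A straight line cannot do this. In the driven case, the second derivative of that coordinate would vanish twice within a time $O(1/v)$. But it equals $A_\perp\cos t$ with $A_\perp\ne0$. ∎

### 3.1. Evolution of curves and loss of memory

Put $\varepsilon=1/v$, $\mu=\varepsilon^2+\Delta$ and $y=(t,\ln v)$. In this subsection and the next, $v$ is large and $\Delta\le\varepsilon^{3/2}$. The estimates are unaffected by a factor 2 in this condition.

A *curve* is a $C^2$ graph $\theta\mapsto(\varphi,y)$, over an interval of length at most 7, such that

$$0\le\varphi'\le1,\qquad \varpi(\varphi)|\varphi''|\le K_0,\qquad |y'|\le K_1\varepsilon,\qquad |y''|\le K_2\varepsilon .\tag{5}$$

A *pair* is a curve with a signed density $\rho(\theta)$, extended by zero to $\mathbb R$. Write $\|\rho\|=\int|\rho|$, and let $Z(\rho)$ be the total variation of $\rho$ on $\mathbb R$. A *family* $\nu$ is a sum or integral of pairs, with $\|\nu\|$ and $Z(\nu)$ summed accordingly. Note that $\|\nu\|\le4Z(\nu)$. The measure $m_0$ is a family of horizontal curves with finite $Z$.

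The trajectory leaving a point of a curve is, at time $t+\varepsilon s$, at the position

$$q(\theta,s)=e(\theta-\varphi)+s\,e(\theta)+\int_0^s(s-s')P(\theta,s')\,ds',\qquad P=\varepsilon^2a(t+\varepsilon s').$$

Thus $\|P\|_{C^2}=O(\varepsilon^2)$. The static system is the case $P=0$, $\gamma=\delta=1$, with $y$ omitted.

Two pairs are *matched* if they have the same interval and density. They may evolve under different systems. For a small constant $\beta$, define

$$d=\sup\varpi(\varphi)|\tilde\varphi-\varphi|+\beta\sup\varpi(\varphi)|\tilde\varphi'-\varphi'|,\qquad \eta=\|\tilde P-P\|_{C^1}+|\tilde\gamma-\gamma|+|\tilde\delta-\delta| .$$

Between a driven and the static system, $\eta=O(\mu)$. Between two driven systems whose values of $y$ differ by $O(\omega)$, with $\varepsilon\le\omega\le1$, we have $\eta=O(\varepsilon^2\omega+\Delta)$. The term $\Delta$ is absent if their damping coefficients agree.

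**Lemma 2.** *The constants $K_i$, $\beta$ and $\lambda<1$ can be chosen so that the following hold.*

*(a) The image of a family is a family, with $\|F\nu\|\le\|\nu\|$ and $Z(F\nu)\le\lambda Z(\nu)+C\|\nu\|$. Its curves satisfy the first two conditions in (5) with a fixed margin.*

*(b) If $d$ is small, the images of two matched pairs consist of matched pairs at distance at most $\lambda d+C\eta$, together with a remainder $R$ satisfying*

$$\|R\|\le C(d+\eta)Z(\rho),\qquad Z(R)\le CZ(\rho).$$

*The matched part satisfies the bounds in (a).*

*Proof. Branches.* Let $\vartheta$ be the direction of $\partial_sq$. Let $(X,Y)$ be the components of $c-q$ along $e(\vartheta)$ and $e^\perp(\vartheta)$. The particle reaches disc $c$ with incidence angle $\psi\in[-\pi/2,\pi/2]$ when $(X,Y)=(\cos\psi,\sin\psi)$. Then

$$\tan\varphi_+=\frac\gamma\delta\tan\psi,\qquad \theta_+=\vartheta-\pi+\psi+\varphi_+,\qquad v_+=v|\partial_sq|\sqrt{\delta^2\cos^2\psi+\gamma^2\sin^2\psi}.$$

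Up to $O(\varepsilon^2)$, we have $X_s=-1$ and $Y_\theta=-(s+r+X)$. Also $Y_s=-\vartheta_sX$ exactly, with $\vartheta_s=O(\varepsilon^2)$. The implicit function theorem therefore applies uniformly, up to and including tangency. It gives

$$\frac{d\theta}{d\psi}=-\frac{(1+O(\varepsilon^2))\cos\psi}{s+r+\cos\psi},\qquad \frac{d\theta_+}{d\psi}=2+\frac{d\theta}{d\psi}+O(\mu)\ge1 .$$

So the inverse branch $h$ is monotone and uniformly $C^2$, and (1) holds with errors $O(\mu)$.

Differentiating (1) and using (3), we get

$$\varpi(\varphi_+)|\varphi_+''|\le\lambda_0K_0+C+O(\mu(1+K_0)),$$

with $C$ independent of $K_0$. Moreover $y_+=y\circ h+O(\varepsilon)$ in $C^2$, and $|h'|\le\lambda_0+O(\mu)$. Choosing $K_0$, $K_1$, $K_2$ large, in that order, makes (5) invariant, with the stated margin.

*Domains.* Split $\rho$ by a smooth partition of unity into densities $\rho_i$, supported on intervals of a small fixed length $\ell$. Then $\sum Z(\rho_i)\le Z(\rho)+C\|\rho\|/\ell$.

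The trajectories from one such interval $I$ lie within $O(\ell)$ of one straight segment. They can hit only boundedly many discs, which have a common order along the segment. They cannot return to the initial disc, because $|q|^2$ is convex in $s$.

For each of these discs, let $b_c(\theta)$ be the value of $Y$ where $X=0$. The trajectory meets the disc exactly when $|b_c|\le1$. We have $b_c'\le-\tau/2$, and $b_c$ varies by $O(\ell)$ on $I$. Hence the parameters that hit the disc form an interval, and so do those that miss it. The set $I_c$ for which $c$ is hit first is an intersection of such intervals, so it is an interval.

If $|b_c|<1-C\ell$ somewhere, the disc blocks every trajectory from $I$. Consequently all branches but at most one have $\cos\varphi_+=O(\sqrt\ell)$. Every image interval has length $O(\sqrt\ell)$, because $\sin\psi$ varies on it by $O(\ell)$.

*Variation.* The new density is $(\rho_i1_{I_c})\circ h\,|h'|$. Restricting a compactly supported function to an interval does not increase its total variation. Since $h''$ is bounded, the new variation is at most $(\sup|h'|+C\sqrt\ell)Z(\rho_i)$. Summing over branches gives $(\lambda_0+C\sqrt\ell)Z(\rho_i)$. This proves (a) for small $\ell$.

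*Matching.* Interpolate linearly between the two sets of data $(\varphi,P,\gamma,\delta)$, keeping the same list of discs. At fixed $\theta_+$, the implicit function theorem shows that $h$ and $h'$ change at rate $O(d+\eta)$. Formulae (2) hold with additional errors $O(\mu d+\eta)$. By (3), the new distance is at most $\lambda d+C\eta$, if first $\beta$ and then $d$ are small.

The endpoints of $I_c$ also move at rate $O(d+\eta)$, because $|b_c'|\ge\tau/2$. Remove intervals of length $C(d+\eta)$ from both ends of $I_c$. For the remaining values of $\theta_+$, the branch persists throughout the interpolation. On this common interval, give both image curves the density $\rho_i\circ h\,|h'|$. This defines the matched part.

The unmatched ends have mass $O(d+\eta)\sup|\rho_i|$. On the common interval,

$$\int\big|\rho_i\circ h\,|h'|-\rho_i\circ\tilde h\,|\tilde h'|\big|\,d\theta_+\le\int|\rho_i-\rho_i\circ\tilde h\circ h^{-1}|\,d\theta+C(d+\eta)\sup|\rho_i| .$$

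The map $\tilde h\circ h^{-1}$ moves points by $O(d+\eta)$, so the right side is $O(d+\eta)Z(\rho_i)$. The variation bounds follow as in (a). ∎

A *step observable* is a function of two successive values of $(\theta,\varphi)$ that is $C^1$ for each target disc. Examples are $|D_j|$, $\cos^2\varphi_{j+1}$ and the components of $D_j$. Below, $G$ is a product of at most three of them. Absorbing a step observable into a density multiplies $Z$ by at most a constant.

**Lemma 3.** *Suppose $G$ depends on the first $n$ steps. For matched pairs at small distance $d$, with discrepancy at most $\eta$ at each step,*

$$|\nu(G)-\tilde\nu(G)|\le C(d+n\eta)Z(\nu).$$

*Proof.* Iterate Lemma 2(b). At step $k$ the matched part has distance $O(\lambda^kd+\eta)$ and variation $O(Z(\nu))$. The remainder created at that step thus has mass $O(\lambda^kd+\eta)Z(\nu)$.

When a factor of $G$ occurs, absorb its value on the first curve into both densities. This makes an error of the same order. The final matched parts have equal mass, so summing the errors proves the claim. ∎

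**Lemma 4.** *Let $\nu$ be a family of total signed mass zero.*

*(a) In the static system, if all factors of $G$ occur at steps $\ge n$, then $|\nu(G)|\le Ce^{-c\sqrt n}Z(\nu)$.*

*(b) In the driven system, suppose $y$ is within $O(\omega)$ of a point $y_*$, with $n\varepsilon\le\omega\le1$. If $G$ is one step observable at step $n$, then*

$$|\nu(G)|\le C\big(e^{-c\sqrt n}+n\varepsilon^2\omega\big)Z(\nu).$$

*Proof.* Regard $G$ as a function of the state at step $k\le n$. Let $\Omega_k$ be the supremum of $|\nu(G)|$ over zero-mass families at that step with $Z\le1$. In case (b), allow $|y-y_*|\le C\omega+Ck\varepsilon$; these windows are respected by the dynamics. Clearly $\Omega_k\le C$. We may take $\eta=0$ in (a) and $\eta=C\varepsilon^2\omega$ in (b).

For small $\alpha$, define a smoothing $S_\alpha$. It replaces $\varphi$ by $(1-\alpha)\varphi+\alpha\zeta$, averages over a smooth probability density for $\zeta\in(-1,1)$, and sets $y=y_*$. By the margin in Lemma 2(a), it takes image curves to curves. It gives a measure with a density in $(\theta,\varphi)$. For families with bounded $Z$, these densities have variation at most $C_\alpha$, so they lie in a compact subset of $L^1$.

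We first claim that, for a fixed large $N_0=N_0(\alpha)$ and all sufficiently large speeds, the density of $S_\alpha F^{N_0}\nu$ has $L^1$ norm at most $\alpha$. By compactness, it suffices to make the integrals of finitely many smooth functions against $F^{N_0}\nu$ small. By Lemma 3, replacing $F$ by $F_0$ costs $O(N_0\mu)$. By the same lemma, replacing $F_0\nu$ by $S_{\alpha'}F_0\nu$ costs $O(\alpha')$, uniformly in $N_0$. Sinai's theorem then makes the integrals tend to zero, uniformly over the compact set of zero-mass densities. Choosing $\alpha'$, then $N_0$, then the speed proves the claim.

Put $\nu_1=F^{N_0}\nu$ and $N=\lfloor\sqrt n\rfloor$. We treat the two parts of $\nu_1=S_\alpha\nu_1+(\nu_1-S_\alpha\nu_1)$ separately.

Decompose $S_\alpha\nu_1$ into horizontal curves. It has zero signed mass, norm at most $\alpha$, and $Z\le C_\alpha$. After $2N$ further steps it has $Z\le C\alpha+C_\alpha\lambda^{2N}$.

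The second part is an average of differences of matched pairs at distance $O(\alpha)$. Apply Lemma 2(b) $N$ times. By Lemma 3, the part still matched contributes $O(\lambda^N+n\eta)$ to the integral of $G$. The remainder created at step $i$ has zero signed mass, norm $O(\lambda^i\alpha+\eta)$ and bounded $Z$. Evolve each remainder up to step $2N$. By Lemma 2(a), their sum then has $Z\le C(\alpha+N\lambda^N+N\eta)$.

Fix $\alpha$ small. For large $n$, and whenever $k+N_0+2N\le n$, we obtain

$$\Omega_k\le\tfrac12\,\Omega_{k+N_0+2N}+C(N\lambda^N+n\eta).$$

Iterating this inequality proves both statements. ∎

Part (a) gives a factorization rule for the static system. If the last factors of $G$ follow a gap of $k$ steps, they can be replaced by their joint $m_0$-mean, with error $O(e^{-c\sqrt k})Z$. Indeed, absorb the earlier factors into the density and subtract the multiple of $m_0$ with the same mass.

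Central symmetry gives $m_0(D_0)=0$, so the terms of (4) are $O(e^{-c\sqrt{|j|}})$. Rotational symmetry gives

$$\sum_{j\in\mathbb Z} m_0\big((a\cdot D_0)(a\cdot D_j)\big)=\sigma_0^2|a|^2 .$$

Suppose $\sigma_0=0$. Then the sums of the $D_j$ are bounded in $L^2$, so $D_0$ is a coboundary. The same holds for the lattice jump $c$, which differs from $D_0$ by a coboundary. Write an integer coordinate of $c$ as $g\circ F_0-g$. On the corresponding double cover, with sheet number $j$, the function $e^{i\pi(j-g)}$ is invariant and nonconstant. This contradicts Sinai's theorem. Hence $\sigma_0>0$.

### 3.2. The mean change of velocity

Let $H=v^2/2$, so that $\dot H=a\cdot w$ in flight. Take $L\asymp v^{1/100}$, $\omega=v^{-1/5}$ and $\kappa=1/10$. For a function $\Phi(t,H)$, define

$$I(\Phi)=\int_{t_L}^{t_{L+1}}\Phi(t,H(t))\,a(t)\cdot w(t)\,dt .$$

**Lemma 5.** *Suppose $|\partial_t^i\partial_H^j\Phi|\le C\omega^{-i}(\omega v^2)^{-j}$ for $i+j\le3$. For every pair at speed $v$,*

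$$\nu(I(\Phi))=\nu\Big(\sigma_0^2|a|^2\Big[\frac12\partial_H\Phi+\frac{\Phi}{4H}\Big]\Big)+O(\varepsilon^{2+\kappa}+\Delta v)Z(\nu).$$

*Proof.* Work with initial values of $y$ within $O(\omega)$ of a point $y_*$. Functions of the initial $y$ are absorbed into the density. We omit the factor $Z(\nu)$ from error terms.

During $L+1$ steps, $t-t_0=O(L\varepsilon)$ and $H-H_0=O(L\mu v^2)$. Thus

$$\Phi(t,H)=\Phi(t,H_0)+\partial_H\Phi(t_0,H_0)(H-H_0)+O(L^2\varepsilon\mu/\omega^2).\tag{6}$$

*The second term of (6).* With $a_0=a(t_0)$,

$$\int_{t_L}^{t_{L+1}}(H-H_0)\,a\cdot w\,dt=\sum_{j<L}(a_0\cdot D_j)(a_0\cdot D_L)+\tfrac12(a_0\cdot D_L)^2+O(L^2\varepsilon+L\Delta v^2).$$

Lemma 3 replaces the dynamics by the static one, at cost $O(L^2\mu)$. By the factorization rule, the terms with $j\le L/2$ are then negligible and the others take their equilibrium values. The mean is $\frac12\sigma_0^2|a_0|^2$. After multiplication by $\partial_H\Phi=O(\varepsilon^2/\omega)$, all the errors are within the stated bound.

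*The first term of (6).* Expand $U(t)=\Phi(t,H_0)a(t)$ to second order at $t_0$. The remainder is $O((L\varepsilon/\omega)^3)=O(\varepsilon^{2.37})$. The zeroth-order term contributes $U(t_0)\cdot D_L$.

Flight $j$ lasts $\varepsilon|D_j|+O(L\varepsilon\mu)$, and its velocity is constant up to a relative error $O(\varepsilon^2)$. Hence, for $i=1,2$,

$$\int_{t_L}^{t_{L+1}}(t-t_0)^iw\,dt=\varepsilon^i\,\mathcal P_i(|D_0|,\dots,|D_L|)\,D_L+O(L^{i+1}\varepsilon^i\mu).$$

Here $\mathcal P_i$ is homogeneous of degree $i$, with $O(L^i)$ monomials and bounded coefficients.

Each monomial times $D_L$ has a gap of at least $L/3$ between its step indices, counting the initial step. The factors after that gap form an odd function under central symmetry, so their equilibrium mean is zero. By Lemma 3 and the factorization rule, the terms $i=1,2$ contribute $O((\varepsilon/\omega)^iL^{i+1}\mu)$. This too is within the bound.

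Let $J$ be the mean of $D_L$ for the elastic driven system, started from $m_0$ at $y=y_*$. Lemma 3 gives $|J|\le CL\varepsilon^2$. Lemmas 3 and 4(b) give

$$\nu(U(t_0)\cdot D_L)=\nu(U(t_0))\cdot J+O(L\varepsilon^2\omega+L\Delta),$$

and $L\varepsilon^2\omega\asymp\varepsilon^{2.19}$. With the constant $B_*=a(t_*)\cdot J$, we have proved

$$\nu(I(\Phi))=\nu\big(B_*\Phi+\tfrac12\sigma_0^2|a|^2\partial_H\Phi\big)+O(\varepsilon^{2+\kappa}+\Delta v)Z(\nu).\tag{7}$$

*The value of $B_*$.* Apply (7) to the elastic system, with $\Phi$ a nonnegative bump of height 1 and width $\omega$ around $y_*$. Take $\nu$ to be $m$ restricted to a window of twice that width. This window contains every initial state for which $I(\Phi)\neq0$.

By invariance of $m$, the left side is a constant times the Liouville integral of $\Phi\,a\cdot w$ over the flow phase space. It vanishes, because the integrand is odd in $w$.

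Now $dm\propto\sqrt H\,dH\,dt\,dm_0$, so integration by parts replaces $\partial_H\Phi$ by $-\Phi/2H$. Since $Z(\nu)\le C\nu(\Phi)$, we get

$$B_*=\frac{\sigma_0^2|a(t_*)|^2}{4H_*}+O(\varepsilon^{2+\kappa}).$$

Substitution into (7) finishes the proof. ∎

Define

$$\mathcal L=\frac{\sigma^2}{2v^2}\frac{d^2}{dv^2}-\Delta\,v\frac d{dv}.$$

**Lemma 6.** *For each $p>0$ there is a function $\Psi_p=v^p+O(v^{p-1})$ of the state such that, for every pair at speed $v$,*

$$\big|\nu(\Psi_p\circ F-\Psi_p-\mathcal Lv^p)\big|\le C_p\,v^{p-\kappa}(v^{-4}+\Delta)Z(\nu).$$

*The required lower bound on $v$ does not depend on $p$.*

*Proof.* Split $v^p$ by a smooth dyadic partition of unity. Consider the piece supported at $v\asymp2^j$. Divide it by $2^{jp}$ and call it $\Psi$. Use $L=\lfloor2^{j/100}\rfloor$.

The change of $\Psi$ during flight $L$ is $I(\partial_H\Psi)$. By Lemma 5, applied to $2^{2j}\partial_H\Psi$, its mean is that of

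$$\sigma_0^2|a|^2\Big(\frac12\partial_H^2\Psi+\frac{\partial_H\Psi}{4H}\Big)=\sigma_0^2|a|^2\,\frac{\Psi''(v)}{2v^2},$$

with error $O(\varepsilon^{4+\kappa}+\Delta\varepsilon)Z$.

The change at the following collision is

$$-v\Psi'(v)\big[(1-\delta)\cos^2\varphi_{L+1}+(1-\gamma)\sin^2\varphi_{L+1}\big]+O(L\mu\Delta),$$

where $v$ is the initial speed. Since $m_0(\cos^2\varphi)=2/3$, Lemmas 3 and 4 show that its mean is that of $-\Delta v\Psi'$, with error $O(\Delta\varepsilon)Z$.

It remains to average over the phase of the drive. Let $\Xi$ be periodic with $\Xi'=\sigma_0^2|a|^2-\sigma^2$. Put $\bar s=m_0(|D_0|)$ and

$$\Upsilon=-\frac{\Xi(t)\Psi''(v)}{2v\bar s}=O(\varepsilon^3).$$

Its increment at step $L$ is

$$-\Xi'(t_0)\frac{\Psi''(v)}{2v^2}\frac{|D_L|}{\bar s}+O(L\varepsilon^5+\varepsilon^3\Delta).$$

In the mean, $|D_L|$ can be replaced by $\bar s$ with error $O(L\mu)Z$.

Set $\mathcal R=(\Psi+\Upsilon)\circ F-(\Psi+\Upsilon)-\mathcal L\Psi$. The function $\mathcal L\Psi$ changes by $O(L\mu(\varepsilon^4+\Delta))$ in $L$ steps. Combining the three increments therefore gives

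$$|\nu(\mathcal R\circ F^L)|\le C\varepsilon^\kappa(\varepsilon^4+\Delta)Z(\nu),\qquad |\mathcal R|\le C\mu .$$

The function $\hat\Psi=\Psi+\Upsilon+\sum_{k<L}\mathcal R\circ F^k$ differs from $\Psi$ by $O(\varepsilon)$. It satisfies

$$\hat\Psi\circ F-\hat\Psi-\mathcal L\Psi=\mathcal R\circ F^L .$$

Restore the factors $2^{jp}$ and sum over $j$. Only boundedly many pieces contribute at any state. ∎

### 3.3. The scaling function

Fix a sufficiently large threshold $v_*$, depending only on $l$ and $f$. Let $S_n$ be the event that $V_k>v_*$ for all $1\le k\le n$. Define

$$\Theta=\frac{2\sigma^2}{\Delta}\big(1-e^{-4\Delta n}\big),\qquad x=\frac{V_0^4e^{-4\Delta n}}{\Theta},\qquad \Pi(x)=\frac1{\Gamma(1/4)}\int_0^xu^{-3/4}e^{-u}du ,$$

with $\Theta=8\sigma^2n$ when $\Delta=0$.

**Theorem 1.** *Start from $m$ restricted to $V_0\le v\le V_0+1$ and normalized. Fix $K$. As $V_0\to\infty$, uniformly over all $n\ge1$ and all $\gamma,\delta$ with $\Delta\max(n,V_0^4)\le K$,*

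$$\mathbb P(S_n)\sim\Pi(x),\qquad \langle V_n\mid S_n\rangle\sim\frac{V_0\,e^{-\Delta n}}{\Pi(x)} .\tag{8}$$

*If also $n/V_0^4\to\infty$, then, conditionally on $S_n$, the variable $V_n^4/\Theta$ converges to the exponential law of mean 1, with all its moments.*

*Proof.* Put $N=\max(n,V_0^4)$ and consider up to $2N$ steps. At high speed, $H$ increases by at most a constant per step. Hence $v^2\le CN$, and $\Delta\le v^{-3/2}$ once $N$ is large.

*Moment equations.* Choose a smooth cutoff $\chi$ with values in $[0,1]$, equal to 0 below $v_*$ and to 1 above $v_*+1$. Let $\nu_0$ be the initial ensemble, and put

$$\nu_{k+1}=\chi(v)F\nu_k,\qquad M_p(k)=\nu_k(v^p).$$

The indicator of $S_n$ lies between the weights $\prod\chi(V_k)$ for the thresholds $v_*$ and $v_*-1$. The limits will not depend on the threshold, so it suffices to treat $\nu_k$.

The speed varies by $O(1)$ along a curve and in one step. For any real $q$, weight the variation of each pair by $(v+C_q)^q$, with $C_q$ large. Lemma 2(a) shows that the weighted variation satisfies $Z_q(k+1)\le\lambda'Z_q(k)+CM_q(k)$ with $\lambda'<1$. Therefore

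$$\sum_{k<j}Z_q(k)\le CV_0^q+C\sum_{k<j}M_q(k).$$

Sum Lemma 6 over the steps. The cutoff removes total mass at most 1, all at speeds below $v_*+1$. We obtain

$$M_p(j)=M_p(0)+\sum_{k<j}\Big[\frac{\sigma^2}2p(p-1)M_{p-4}(k)-p\Delta M_p(k)\Big]+E_p(j),\tag{9}$$

$$|E_p(j)|\le C_p\Big[v_*^p+V_0^{p-\kappa}+M_{p-\kappa}(j)+\sum_{k<j}\big(M_{p-4-\kappa}(k)+\Delta M_{p-\kappa}(k)\big)\Big].\tag{10}$$

The constant $C_p$ does not depend on $v_*$.

*Bounds.* Take $p=1-\kappa$. Both terms in the sum in (9) are negative. For large $v_*$, the moment terms in (10) can be absorbed, because each has an extra factor $v^{-\kappa}$. This fixes $v_*$ and gives

$$M_{1-\kappa}(j)+\sum_{k<j}\big(M_{-3-\kappa}(k)+\Delta M_{1-\kappa}(k)\big)\le CV_0^{1-\kappa}.\tag{11}$$

In particular $|E_1|\le CV_0^{1-\kappa}$.

For $p=1+4i$ with $i\ge1$, use the following inequalities in (10). They hold for every $\alpha>0$ and $v\ge1$:

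$$v^{p-\kappa}\le\alpha v^p+C_\alpha v^{1-\kappa},\qquad v^{p-4-\kappa}\le\alpha v^{p-4}+C_\alpha v^{1-\kappa}.$$

Induction on $i$ gives, for $j\le2N$,

$$M_{1+4i}(j)\le C_iV_0N^i .\tag{12}$$

Bounds (11) and (12) hold for every $V_0\ge v_*+1$. Letting $V_0\to\infty$ and then $\alpha\to0$ also gives $E_{1+4i}=o(V_0N^i)$, uniformly in $j\le 2N$.

Next take $p=2$ in (9). Hölder's inequality and (12) give $M_2\le CV_0N^{1/4}$. Using $v^{-2-\kappa}\le\alpha v^{-2}+C_\alpha v^{-3-\kappa}$ and (11), we find $\sum_{k<2N}M_{-2}(k)\le CV_0N^{1/4}$. Consequently

$$\sum_{k<2N}\nu_k\big(v\le\alpha N^{1/4}\big)\le C\alpha^2V_0N^{3/4}.\tag{13}$$

*The limit weighted by speed.* Given any sequence of parameters, pass to a subsequence on which $V_0^4/N\to Y_0$, $\Delta N\to\Lambda$ and $n/N\to s_0$. By (9) and Gronwall's inequality, $M_{1+4i}(\lfloor sN\rfloor)/(V_0N^i)$ converges uniformly on $[0,2]$ to the solution of

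$$g_i'=2\sigma^2i(4i+1)g_{i-1}-(4i+1)\Lambda g_i,\qquad g_i(0)=Y_0^i .$$

By Itô's formula, $g_i(s)=e^{-\Lambda s}\,\mathbb EY_s^i$, where

$$dY=(10\sigma^2-4\Lambda Y)\,ds+4\sigma\sqrt Y\,dW .$$

The transition law of this square-root diffusion is a noncentral chi-square law [18]. Let $\theta_s=2\sigma^2(1-e^{-4\Lambda s})/\Lambda$ and $x_s=Y_0e^{-4\Lambda s}/\theta_s$. Then $Y_s/\theta_s$ has the Gamma law of shape $j+5/4$, where $j$ is Poisson with mean $x_s$.

This law is determined by its moments. Hence the measure $(v/V_0)\nu_{\lfloor sN\rfloor}$, in the variable $v^4/N$, converges with all moments to $e^{-\Lambda s}$ times the law of $Y_s$.

*Removing the weight.* The quantity $N^{1/4}V_0^{-1}\nu_{\lfloor sN\rfloor}(1)$ is the integral of $(v^4/N)^{-1/4}$ against that measure. By (13), low speeds contribute only $O(\alpha^2)$ to its integral over $s$. So its integral over any subinterval converges to that of

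$$e^{-\Lambda s}\,\mathbb EY_s^{-1/4}=e^{-\Lambda s}\theta_s^{-1/4}e^{-x_s}\sum_{j\ge0}\frac{x_s^j}{\Gamma(j+5/4)} .$$

The quantity is nonincreasing in $s$, and the limit is continuous for $s>0$. The convergence is therefore locally uniform on $(0,2)$.

Since $\Pi(x)=x^{1/4}e^{-x}\sum_jx^j/\Gamma(j+5/4)$, this proves $\nu_n(1)\sim\Pi(x)$ when $s_0>0$. If $s_0=0$, then $Y_0=1$ and $x\to\infty$. Monotonicity in $s$ then gives $\nu_n(1)\to1$, as required. The case $i=0$ gives $M_1(n)\sim V_0e^{-\Delta n}$, which proves (8).

Finally, if $n/V_0^4\to\infty$, the weighted limit is the Gamma law of shape $5/4$. Convergence of the masses shows that no mass is lost at zero when the weight is removed. Dividing the density by $Y^{1/4}$ gives the Gamma law of shape 1, and the positive moments converge by (12). ∎

### 3.4. Scaling results for the conservative case

For $\gamma=\delta=1$, equation (8) gives the following laws as $V_0\to\infty$.

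1. For $n\ll V_0^4$, we have $\langle V_n\mid S_n\rangle\sim V_0$.
2. For $n\gg V_0^4$, we have $\langle V_n\mid S_n\rangle\sim\Gamma(5/4)(8\sigma^2n)^{1/4}$.
3. The crossover, defined by $x=1$, occurs at $n_x=V_0^4/8\sigma^2$.

The three exponents are $(1,1/4,4)$, in place of the values $(1,1/2,2)$ in [5].

We now remove the conditioning. As in [5], let $\bar V(n)$ be the ensemble mean of $\mathcal A_n=(n+1)^{-1}\sum_{k=0}^nV_k$.

**Theorem 2.** *Suppose the collisions are elastic.*

*(a) Almost every orbit satisfies $V_n\le n^{1/4+o(1)}$, and has $V_n\le v_*$ infinitely often.*

*(b) For the ensemble given by $m$ restricted to $B=\{v\le v_*\}$ and normalized, and for large $n$,*

$$c\ln n\le\bar V(n)\le n^{1/4+o(1)},\qquad c_p\,n^{(p-1)/4}\le\langle\mathcal A_n^p\rangle\le n^{p/4+o(1)}\quad(p>1).$$

*Proof. Upper bounds.* Take an ensemble with bounded density relative to $m$ and bounded initial speed. Choose $v_1$ above all the initial speeds and above $v_*+1+2\max|f'|$.

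If $V_n>v_1$, let $k$ be the last step with $V_k\le v_1$. Then $V_k\ge v_*+1$, and the cutoff equals 1 from step $k$ to step $n$. At step $k$ the ensemble still has bounded density. We may thus dominate it by a multiple of $m$ on the layer $v_*+1\le v\le v_1$ and apply (12). Summing over $k$ gives

$$\langle V_n^p\rangle\le C_p\,n^{(p+3)/4},\qquad p=5,9,13,\dots\tag{14}$$

Taking $p$ large and using Hölder's inequality proves the upper bounds in (b). Markov's inequality and the Borel–Cantelli lemma prove the first claim in (a).

*Recurrence.* For every $X>0$,

$$\nu_k(1)\le X^{3+\kappa}M_{-3-\kappa}(k)+X^{\kappa-1}M_{1-\kappa}(k).$$

By (11), $\nu_k(1)\to0$. Apply this with threshold $v_*-1$: almost every orbit enters $B$. By invariance of $m$, it does so infinitely often.

*Lower bounds.* Let $T_B\ge1$ be the time of the next visit to $B$. Invariance gives, by induction on $k$,

$$a_k:=m(B\cap\{T_B>k\})=m(B^c\cap\{T_B=k\}).$$

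Apply Theorem 1 to the unit shells with $j^{1/4}\le V_0\le2j^{1/4}$. A fraction bounded away from zero of each shell has $j<T_B\le2j$. These shells have total measure at least $cj^{3/4}$, so $\sum_{j<k\le2j}a_k\ge cj^{3/4}$. Since $a_k$ is nonincreasing, $a_j\ge cj^{-1/4}$.

Let $j=\lceil(C_1X)^4\rceil\le n/2$ and

$$E=B\cap\{T_B>j\}\cap\{\mathcal A_n\le X\}.$$

The sets $F^kE$, for $1\le k\le j$, are disjoint. For a point in any of them, at least half of the next $\lfloor n/2\rfloor$ speeds are at most $8X$. By invariance and Markov's inequality, the set of all points with this property has measure at most $2m(v\le8X)\le CX^3$. Hence $m(E)\le CX^3/j$.

For a large fixed $C_1$, it follows that

$$m(B\cap\{\mathcal A_n>X\})\ge cj^{-1/4}-CX^3/j\ge c'/X$$

throughout a range $X_0\le X\le c''n^{1/4}$. Integrating over $X$ proves both lower bounds. ∎

### 3.5. Scaling results for the dissipative case

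Let $V_0\to\infty$ with $n/V_0^4\to\infty$ and $\Delta n$ bounded. Theorem 1 gives

$$\langle V_n\mid S_n\rangle\sim\Gamma(5/4)\Big(\frac{2\sigma^2}{\Delta}\Big)^{1/4}\big(1-e^{-4\Delta n}\big)^{1/4}.$$

For purely normal damping, $\gamma=1$ as in the simulations of [5], this limiting curve has the following properties.

1. It grows as $n^{1/4}$ for small $\Delta n$.
2. It saturates at $V_{\rm sat}=\Gamma(5/4)\big(3\sigma^2/(1-\delta)\big)^{1/4}$.
3. It crosses over at $n_x=1/(4\Delta)=3/\big(8(1-\delta)\big)$.

The exponents are $(1/4,-1/4,-1)$, in place of $(1/2,-1/2,-1)$. Purely tangential damping gives the same exponents, with $\Delta=(1-\gamma)/3$.

The upper bound also holds without conditioning.

**Theorem 3.** *Fix $K,\alpha>0$, and an initial ensemble with bounded speed and bounded density relative to $m$. Uniformly for large $n$ with $\Delta n\le K$,*

$$\bar V(n)\le Cn^{1/4+\alpha}.$$

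*In particular, at $n\asymp1/\Delta$ the average velocity is at most $\Delta^{-1/4-o(1)}$.*

*Proof.* After $k\le n$ steps, the density has grown by at most $(\gamma\delta^2)^{-k}\le C_K$. Bound (12) holds with dissipation. The proof of (14) therefore applies and gives $\langle V_k^p\rangle\le Cn^{(p+3)/4}$ for all $k\le n$. Take $p$ large and apply Hölder's inequality. ∎

## 4. Conclusion

We have derived the high-speed scaling of the oscillating Lorentz gas from its deterministic mapping. A single function, equation (8), describes the initial plateau, the growth and the saturation. For elastic collisions the average velocity diverges, as the LRA conjecture predicts, although almost no orbit has a speed tending to infinity.

The exponent $1/2$ fails because all the scatterers move together. In their frame, the energy changes by a bounded amount per flight. It is therefore the energy, rather than the speed, that diffuses with constant variance per collision. The simulations in [5] use amplitudes of order $10^{-4}$ and initial speeds as small as $10^{-4}$, where one flight lasts many periods. A transient with exponent $1/2$ is expected in that range, as observed for bounded tables in [9]. Our theorems show that it cannot be the asymptotic law.

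The exact laws are conditional on the particle not having become slow, because we do not control the mapping at low speed. For the full elastic ensemble, the gap between $\ln n$ and $n^{1/4+o(1)}$ remains open. The dissipative results hold for any bounded value of $\Delta n$; they do not describe the limit $n\to\infty$ at fixed damping.
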